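\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title[Classification of sections]{On the classification of sections of hyperelliptic Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that $\CP\#(4g+5)\CPb$ carries only one Lefschetz fibration of genus $g\geq 2$,
the hyperelliptic one, and we classify its systems of disjoint $(-1)$-sections.
This determines all $g$ and $n$ for which the boundary multitwist of a surface of genus $g$
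with $n$ boundary components has a unique positive factorization along curves
essential in the closed surface.
We also show that the largest number of disjoint sections of the fibration is $4g+5$,
and that every Lefschetz pencil of genus one is holomorphic.
\end{abstract}

\section{Introduction}

A Lefschetz pencil of genus $g$ with $n$ base points is encoded by a factorization of the
boundary multitwist of a surface of genus $g$ with $n$ boundary components
into right-handed Dehn twists.
Korkmaz and Ozbagci \cite{KO} wrote down such factorizations for $g=1$ and $n\leq 9$.
Tanaka \cite{T} found one with $n=4g+4$ for every $g\geq 2$.
It describes $4g+4$ disjoint $(-1)$-sections of the hyperelliptic Lefschetz fibration
on $X_g=\CP\#(4g+5)\CPb$, whose holomorphic models had been studied by
Saito and Sakakibara \cite{SS}.
Baykur, Monden and Van Horn-Morris \cite{BMV} then proved that there is no
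factorization along nonseparating curves for $g\geq 2$ and $n>4g+4$.
Much less is known about uniqueness.
Hamada and Hayano \cite{HH} classified the holomorphic pencils of genus one
and asked whether there are any others.
Siebert and Tian \cite{ST} proved that a Lefschetz fibration of genus two with irreducible
fibers and transitive monodromy is holomorphic.
In the opposite direction, Lee and Serv\'an \cite{LS} constructed infinitely many
inequivalent pencils with four base points in every even genus $g\geq 4$.

In this paper we extend Tanaka's theorem to a classification, and we enlarge
his number of sections to the optimal one.
All fibrations are relatively minimal. For $g\geq 2$ we prove the following.
\begin{itemize}
\item Every Lefschetz fibration of genus $g$ on a manifold homeomorphic to $X_g$
is isomorphic to the hyperelliptic one (Theorem \ref{unique}).
\item This fibration has exactly $8g+8$ $(-1)$-sections up to isotopy.
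Up to isomorphism it has one system of $n$ disjoint $(-1)$-sections for $n\leq 4g+3$,
and two for $n=4g+4$ (Theorem \ref{sections}).
\item Its largest number of disjoint sections is $4g+5$.
The hyperelliptic relation lifts to a factorization of
$\delta_0^{\,g}\delta_1\cdots\delta_{4g+4}$ on a surface with $4g+5$ boundary components
(Theorem \ref{more}).
\item The boundary multitwist has exactly one factorization up to Hurwitz equivalence
if and only if $n(g)\leq n\leq 4g+3$. Here $n(g)=\max\{3g+7,\,4g-3\}$,
except that $n(2)=5$, $n(3)=17$ and $n(6)=26$.
For $n=4g+4$ and $g\neq 3$ it has exactly two (Theorem \ref{all}).
\end{itemize}
We also answer the question of Hamada and Hayano: every Lefschetz pencil of genus one is
isomorphic to a holomorphic one (Theorem \ref{one}).
For $g=3$ and $n=16$ there are in addition pencils of degree four on $\CP$,
and we do not decide whether these are unique.

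Our method is geometric, and we do not draw the curves of the relations.
The adjoint class gives a conic bundle, as in the holomorphic setting of \cite{SS}.
We realize it by the pseudoholomorphic spheres of Gromov \cite{Gr} and McDuff \cite{Mc}.
As in \cite{ST}, the problem then becomes one about the branch surface of a double covering.
The main point is that this surface lies in $S^2\times S^2$ and has degree two over one factor.
It is easily classified with respect to that factor, and a deformation of
almost complex structures transfers the classification to the other factor.

In Section 2 we collect the tools.
In Section 3 we construct holomorphic models and compare an arbitrary fibration on $X_g$
with them. Section 4 contains the results on sections and relations.

\section{Building blocks}

In this section we fix the terminology and prove the auxiliary results on
pseudoholomorphic spheres which are needed later.

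\subsection{Relations and Lefschetz fibrations}

Let $\Sigma_{g,n}$ be a compact oriented surface of genus $g$ with $n$ boundary components,
$\mathcal{M}_{g,n}$ its mapping class group, and $\delta_1,\ldots,\delta_n$ curves parallel to
the boundary components.
Following \cite{T}, we use the same letter for a curve and for the right-handed Dehn twist
along it, and we write $\equiv$ for equality in $\mathcal{M}_{g,n}$.

A Lefschetz fibration $f:M\to S^2$ is assumed to have connected fibers of genus $g\geq 1$,
at least one critical point, at most one critical point on each fiber,
and no $(-1)$-sphere in a fiber.
Isomorphisms preserve the orientations of the total space and of the base.
Two monodromy homomorphisms are {\it equivalent} if they become conjugate under
an orientation-preserving diffeomorphism of the bases matching the critical values.
For $g\geq 2$, fibrations with equivalent monodromies are isomorphic \cite{Kas,Mat}.
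We write $X_g\to S^2$ for the fibration defined by the {\it hyperelliptic relation}
$(c_1\cdots c_{2g+1}c_{2g+1}\cdots c_1)^2\equiv 1$,
where $(c_1,\ldots,c_{2g+1})$ is a chain on $\Sigma_{g,0}$.
Its total space is $\CP\#(4g+5)\CPb$ (cf. \cite{GS}).

\begin{defn}
A {\it pencil relation} of type $(g,n)$ is a relation
$v_1\cdots v_\ell\equiv\delta_1\cdots\delta_n$ in $\mathcal{M}_{g,n}$
in which every curve $v_i$ is essential in the capped surface $\Sigma_{g,0}$.
Two such relations are {\it equivalent} if they are related by elementary transformations
(Hurwitz moves) and simultaneous conjugations.
\end{defn}

For $g\geq 2$, equivalence classes of pencil relations correspond to isomorphism classes of
Lefschetz fibrations with an ordered system of $n$ disjoint $(-1)$-sections (cf. \cite{BH}).
Blowing down the sections gives the associated Lefschetz pencil.
More generally, disjoint sections of squares $-k_1,\ldots,-k_n$ give a lift of the
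monodromy relation to a factorization of $\delta_1^{k_1}\cdots\delta_n^{k_n}$.

\subsection{Pseudoholomorphic sections}

Let $f:M\to S^2$ be a Lefschetz fibration and $F$ the class of a fiber.
If $g=1$ we assume that $f$ has a section, so that $F$ is never a torsion class.
Fix Lefschetz charts at the critical points, and a complex structure $S^2=\PP$
compatible with the corresponding charts of the base.
Let $\J(f)$ be the space of almost complex structures on $M$ which induce its orientation,
make $f$ holomorphic, and are standard in the charts near the critical points.

Away from the critical points, an element of $\J(f)$ is a section of a bundle with
contractible fibers. Hence $\J(f)$ is path-connected, and any given disjoint sections of $f$
are holomorphic for some $J\in\J(f)$.
Every path in $\J(f)$ is tamed by a single symplectic form, by the construction of
Thurston and Gompf \cite{Go}.
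We put $K=-c_1(M,J)$ and identify homology with cohomology.
Thus $K\cdot F=2g-2$ and $K^2=2e(M)+3\sigma(M)$.

We use Gromov compactness, positivity of intersections, the adjunction formula,
and the following results. The term {\it rational or ruled} includes blow-ups.

\begin{itemize}
\item[(F1)] An embedded $J$-holomorphic sphere of square at least $-1$ is Fredholm regular.
If its square is $-1$, it is the only $J$-holomorphic sphere in its class and it deforms
smoothly with $J$. If its square is $0$, the nearby $J$-holomorphic spheres foliate a
neighborhood of it, smoothly in $J$ \cite{HLS,Mc,W}.

\item[(F2)] Let $M$ be rational with $r=b^-(M)\geq 3$. Let $\mathcal{E}$ be the set of classes
$E$ with $K\cdot E=-1$ which contain a smoothly embedded $(-1)$-sphere.
For every tame $J$, each $E\in\mathcal{E}$ is represented by a stable $J$-holomorphic curve of
genus zero. There is a {\it standard basis} of $H_2(M;\mathbb{Z})$, that is, an orthogonal basis
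$H,E_0,\ldots,E_{r-1}$ with $H^2=1$, $E_i\in\mathcal{E}$ and $K=-3H+\sum E_i$ \cite{LL1,LL2}.

\item[(F3)] Let $g\geq 2$. Then $K^2\geq 4-4g$ \cite{St}.
If $M$ is not rational or ruled, then $K^2\geq 2-2g$ \cite{Li},
and $f$ has at most $2g-2$ disjoint $(-1)$-sections (\cite{LL1}, cf. \cite[Sect. 2.2]{BMV}).
\end{itemize}

The reflection in $H-E_i-E_j-E_k$ is induced by a diffeomorphism and fixes $K$.
It therefore preserves $\mathcal{E}$ and takes standard bases to standard bases.
In particular $H-E_i-E_j\in\mathcal{E}$.

If $g\geq 2$, every component of a fiber has a normalization of positive genus.
So for $J\in\J(f)$ we have:
\begin{itemize}
\item[(F4)] If $g\geq 2$, every nonconstant $J$-holomorphic sphere has intersection number
at least $1$ with $F$, with equality only if it is a section.
\end{itemize}

\begin{prop}\label{rigid}
Let $g\geq 1$ and $J\in\J(f)$. Any disjoint $(-1)$-sections $S_1,\ldots,S_n$ of $f$ are
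isotopic, through systems of disjoint sections, to $J$-holomorphic sections.
In particular, homologous $(-1)$-sections are isotopic through sections.
\end{prop}

\noindent
{\it Proof}. Choose a path $J_s$ in $\J(f)$ such that every $S_i$ is $J_0$-holomorphic
and $J_1=J$. The set of $s$ for which $[S_i]$ contains a $J_s$-holomorphic section is open
by (F1). A Gromov limit of such sections consists of a section $S'$ and of spheres in fibers.
If $g\geq 2$, there are no spheres in fibers.
If $g=1$, all fibers are irreducible, so $[S']=[S_i]-kF$ with $k\geq 0$.
The adjunction formula gives $-2=S'^2+K\cdot S'=-2-2k$, and again there are none.
Thus the set is also closed.

By (F1) we obtain a unique section $S_i(s)$ for each $s$, depending smoothly on $s$.
For $i\neq j$ the curves $S_i(s)$ and $S_j(s)$ are distinct and have intersection number zero,
so they are disjoint. The last assertion follows from the uniqueness of $S_i(1)$ in its class.
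$\square$

\medskip

Sections avoid the critical points, so such an isotopy extends to an ambient isotopy of $M$
preserving each fiber.

\subsection{The adjoint class}

We put $A=K+F$. The next lemma is a symplectic form of a classical dichotomy for adjoint
linear systems (cf. \cite{SS}). Its proof is the usual reduction by Cremona transformations.

\begin{lem}\label{adjoint}
Let $g\geq 2$, and let $M$ be rational with $r=b^-(M)\geq 3$. Then $A^2=4g+5-r$.
Either $A^2\geq\max\{1,g-2\}$, or $A=(g-1)(H-E_0)$ for some standard basis.
\end{lem}

\noindent
{\it Proof}. We have $A^2=K^2+4g-4=4g+5-r$ and $K\cdot A=A^2-2g+2$.
By (F2) and (F4), $F\cdot E\geq 1$ for all $E\in\mathcal{E}$.
Since $H=(H-E_0-E_1)+E_0+E_1$, we have $F\cdot H>0$ for every standard basis.
Choose one which minimizes $F\cdot H$, and write $A=aH-\sum a_iE_i$ with
$a_0\geq a_1\geq\cdots$. Then $a_i=F\cdot E_i-1\geq 0$.
Minimality under the reflection in $H-E_0-E_1-E_2$ gives $a\geq a_0+a_1+a_2$.

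Put $k=-K\cdot A=3a-\sum a_i$. If $k\leq 0$, then $A^2\geq 2g-2$ and we are done.
So assume $k\geq 1$. From $\sum_{i\geq 2}a_i^2\leq a_2\sum_{i\geq 2}a_i$ we obtain
\[
A^2\geq \bigl(a^2-a_0^2-a_1^2-a_2(3a-a_0-a_1)\bigr)+a_2k.
\]
The expression in parentheses is nondecreasing for $a\geq a_0+a_1+a_2$,
and its initial value is $2(a_0a_1-a_2^2)\geq 0$.
If $a_2\geq 1$, it follows that $A^2\geq k=2g-2-A^2$, that is, $A^2\geq g-1$.

Now let $a_2=0$. If $a=a_0$, then $A=a(H-E_0)$, and $2a=k=2g-2$.
If $a>a_0$, then $A^2=a^2-a_0^2-a_1^2>0$ and
\[
2(A^2-g+2)=A^2+K\cdot A+2=(a-1)(a-2)-a_0(a_0-1)-a_1(a_1-1).
\]
The right-hand side is nondecreasing in the integer $a\geq a_0+\max\{a_1,1\}$.
Its initial value is $0$ if $a_1=0$ and $2(a_0-1)(a_1-1)$ if $a_1\geq 1$.
Hence $A^2\geq g-2$.
$\square$

\medskip

In the second case of the lemma we have $r=4g+5$, and we put
\[
N=4g+4,\qquad C=H-E_0,\qquad E_i'=C-E_i\quad (i=1,\ldots,N).
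\]
Then $C^2=0$, $K\cdot C=-2$, $F\cdot C=2$ and $F\cdot E_i=F\cdot E_i'=1$.
By (F2) and (F4), the $2N$ classes $E_i,E_i'$ contain $J$-holomorphic $(-1)$-sections
for every $J\in\J(f)$.

\begin{lem}\label{square}
In this situation, let $T$ be a section of $f$ and $m=T\cdot C$.
Then $m\geq 0$ and $T^2=-1-(g-1)m$. If $m=0$, then $[T]$ is one of the classes $E_i,E_i'$.
\end{lem}

\noindent
{\it Proof}. Choose $J\in\J(f)$ making $T$ holomorphic, and choose $i$ with
$[T]\neq E_i,E_i'$. Positivity of intersections gives $m=T\cdot E_i+T\cdot E_i'\geq 0$.
Since $K=(g-1)C-F$, the adjunction formula gives the value of $T^2$.
If $m=0$, then $[T]=uC+\sum_{i\geq 1}b_iE_i$ with $\sum b_i^2=-T^2=1$ and
$2u+\sum b_i=F\cdot T=1$. The solutions are $E_i$ and $C-E_i$.
$\square$

\subsection{Two propositions on a product of spheres}

Let $Y$ be an oriented $2$-sphere and $Q=\PP\times Y$, with projections $t$ and $x$
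to the two factors. Let $G$ be the class of $\{t\}\times Y$.

\begin{defn}
A closed oriented surface $B$ embedded in $Q$ is a {\it branch surface of type $g$} if

(i) $x|_B$ is an orientation-preserving double covering with $4g+4$ branch points;

(ii) near each branch point, $Y$ has an oriented complex coordinate in which $B$ is a
complex curve;

(iii) $t|_B$ has degree $2g+2$.
\end{defn}

Such a surface is connected, has genus $2g+1$, and its class is divisible by two.
So there is a unique double covering of $Q$ branched along it.
The proof of our first proposition is a smooth version of the spectral curve
correspondence (cf. \cite{BNR}).

\begin{prop}\label{gauge}
Let $B\subset\PP\times Y$ and $B'\subset\PP\times Y'$ be branch surfaces of type $g$.
Then $B'=\Phi(B)$ for a diffeomorphism $\Phi(t,x)=(\gamma(x)t,\theta(x))$,
where $\theta:Y\to Y'$ is an orientation-preserving diffeomorphism and
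$\gamma:Y\to GL_2(\mathbb{C})$ is smooth.
\end{prop}

\noindent
{\it Proof}. Choose $\theta$ so that it matches the branch points and is holomorphic near them
in the coordinates of (ii). It lifts to a diffeomorphism $\tilde\theta:B\to B'$.
Let $L$ and $L'$ be the pull-backs to $B$ of the tautological bundle
$\mathcal{O}(-1)\subset\PP\times\mathbb{C}^2$ under $t$ and $t\circ\tilde\theta$.
They have the same degree by (iii).
Choose a smooth isomorphism $\psi:L\to L'$ which is holomorphic near the ramification points.

Suppose that $x\in Y$ is not a branch point, and let $b,b'\in B$ lie over it.
Since $B$ and $B'$ are embedded, $\mathbb{C}^2=L_b\oplus L_{b'}=L'_b\oplus L'_{b'}$.
We define $\gamma(x)=\psi_b\oplus\psi_{b'}$.

Near a ramification point, take a holomorphic coordinate $\eta$ on $B$ with $x=\eta^2$,
and a holomorphic frame $v$ of $L$. Write
\[
v(\eta)=v_0(x)+\eta v_1(x),\qquad \psi(v(\eta))=w_0(x)+\eta w_1(x).
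\]
Since $B$ is embedded and $dx=0$ at $\eta=0$, the map $t$ is an immersion there.
This means that $v_0(0)$ and $v_1(0)$ are linearly independent.
The same holds for $w_0(0)$ and $w_1(0)$.
For $x\neq 0$ we have $\gamma(x)v_j(x)=w_j(x)$ $(j=0,1)$,
so $\gamma$ extends smoothly and invertibly over $x=0$.
By construction $\Phi|_B=\tilde\theta$.
$\square$

\medskip

Now fix a branch surface $B$ of type $g$, and a symplectic form $\omega$ on $Q$ which is a sum
of positive area forms of the factors.
We call an $\omega$-tame almost complex structure $J$ {\it good} if $B$ is
$J$-holomorphic and

(a) there is no nonconstant $J$-holomorphic sphere with $c_1\leq 0$;

(b) every $J$-holomorphic sphere in the class $G$ is transverse to $B$, except possibly at one
point, where the intersection multiplicity is two.

\noindent
The class $c_1(Q)$ is even and $c_1(G)=2$. So (a) prevents spheres in the class $G$ from
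degenerating, and they are the fibers of a smooth $S^2$-bundle $p_J:Q\to\Lambda_J\cong S^2$
\cite{Gr,Mc,W}. Let $\Delta_J\subset\Lambda_J$ be the set of fibers tangent to $B$.
The double covering of $Q$ branched along $B$ restricts to a bundle of surfaces of genus $g$
over $\Lambda_J-\Delta_J$. We denote its monodromy by $\rho(J)$.

\begin{prop}\label{deform}
If $J_0$ and $J_1$ are good, then $\rho(J_0)$ and $\rho(J_1)$ are equivalent.
\end{prop}

\noindent
{\it Proof}. The space of $\omega$-tame structures preserving $TB$ is connected.
Indeed, along $B$ such a structure is block triangular for the splitting
$TB\oplus TB^\omega$, and scaling the off-diagonal block to zero preserves tameness.
Join $J_0$ to $J_1$ by a path $J_s$ in this space.

No holomorphic sphere lies in $B$, because $B$ has positive genus.
We may therefore apply the transversality theorem for spheres with tangency conditions
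\cite[Sect. 6]{CM}, perturbing the path away from $B$ and keeping its ends.
For a generic path, consider the pairs consisting of $s\in(0,1)$ and a simple
$J_s$-holomorphic sphere in a class $D$ which meets $B$ at distinct marked points with
multiplicities at least $m_1,\ldots,m_k$. They form a manifold of dimension
\[
2c_1(D)-1-2\sum_{i=1}^k(m_i-1).
\]
This is negative if $c_1(D)\leq 0$. It is also negative if $D=G$ and the multiplicities are
$(3)$ or $(2,2)$. Hence every $J_s$ is good, and the bundles $p_s=p_{J_s}$ form a smooth family
by (F1) and compactness.

Regard $dp_s|_B$ as a section of the complex line bundle
${\rm Hom}_{\mathbb{C}}(TB,TQ/\ker dp_s)$. Its zeros are the points of tangency.
At a point of intersection multiplicity two, the leading term of $p_s|_B$ is a nonzero
quadratic form which is complex for these structures, so the zero is nondegenerate.
Thus the points of tangency are finite in number and move smoothly with $s$.
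By (b) they stay on distinct fibers, so the sets $\Delta_{J_s}$ move by an isotopy.
The surface bundles over their complements form a continuous family,
and their monodromies are equivalent.
$\square$

\section{Constructions}

In this section we construct holomorphic models of $X_g\to S^2$ and prove that there is
no other fibration of genus $g$ on the same manifold. We assume $g\geq 2$ and put $N=4g+4$.

\subsection{Holomorphic models}

Let $V$ be the vector space of forms $q(t,x)$ on $\PP\times\PP$ of degree $2$ in $t$ and
$2g+2$ in $x$. Let $V_0\subset V$ consist of those with a smooth zero curve $B_q$.
For $q\in V_0$, the curve $B_q$ is a branch surface of type $g$.
We denote by $Z_q$ the double covering $y^2=q(t,x)$, and by $f_q:Z_q\to\PP$ the map $t$.

The map $x:Z_q\to\PP$ is a conic bundle with $N$ singular fibers.
They lie over the points $x_i$ at which $q(\,\cdot\,,x_i)$ is the square of a linear form
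$\ell_i$. The components $y=\pm\ell_i(t)$ of these fibers are $(-1)$-sections of $f_q$.
We call them {\it lines}; they form $N$ pairs.
Contracting one line from each pair gives a Hirzebruch surface.
Hence $Z_q$ is rational and $K^2=4-4g$.

Let $V_1\subset V_0$ be the Zariski open set on which $f_q$ is a Lefschetz fibration.
It contains $t^2\alpha(x)+\beta(x)$ for general polynomials $\alpha,\beta$ of degree $2g+2$,
because $\beta/\alpha$ has simple critical points with distinct critical values
different from $0$ and $\infty$.
The fundamental group of $V_1$ acts on the lines by signed permutations of the $N$ pairs.

\begin{lem}\label{weyl}
The image of this action contains the group $W(D_N)$ of signed permutations
with an even number of sign changes.
\end{lem}

\noindent
{\it Proof}. The map $\pi_1(V_1)\to\pi_1(V_0)$ is onto, so we may work over $V_0$.
Consider the tuples $(x_1,x_2,\ell_1,\ell_2,q)$ with distinct $x_1,x_2\in\mathbb{C}$ and
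$q(\,\cdot\,,x_j)=\ell_j^2$. They form an affine bundle over the irreducible variety of
tuples $(x_1,x_2,\ell_1,\ell_2)$. Hence the action is transitive on ordered pairs of
disjoint lines.

Next take $q=t^2\alpha+\beta$, where $\alpha\beta$ has simple roots and two roots $x_1,x_2$
of $\beta$ are very close to each other. Exchange them by a half rotation.
This loop in $V_0$ exchanges the lines $y=\pm t\sqrt{\alpha(x_1)}$ with the lines
$y=\pm t\sqrt{\alpha(x_2)}$ of the same signs, for a local branch of $\sqrt\alpha$,
and it fixes all other lines. So it acts as a reflection of $W(D_N)$.
By the transitivity just proved, the image contains all reflections of $W(D_N)$.
$\square$

\subsection{A double covering}

\begin{thm}\label{unique}
Let $f:M\to S^2$ be a Lefschetz fibration of genus $g\geq 2$ with $b_1(M)=0$ and $K^2=4-4g$.
Then $f$ is isomorphic to $f_q$ for every $q\in V_1$, and to $X_g\to S^2$.
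This applies in particular when $M$ is homeomorphic to $X_g$ as an oriented manifold.
\end{thm}

\noindent
{\it Proof}. The fibration $X_g\to S^2$ satisfies the hypotheses, so it is enough to compare
$f$ with $f_q$. By (F3) the manifold $M$ is rational, and $b^-(M)=4g+5$.
Thus $A^2=0$, and Lemma \ref{adjoint} gives the classes $C,E_i,E_i'$.
Let $S_i,S_i'$ be the holomorphic sections in the classes $E_i,E_i'$ for some element of $\J(f)$.
They meet transversely and positively at one point, and the $N$ unions $S_i\cup S_i'$
are disjoint.

\smallskip
{\it Step 1. A local model.}
Let $U$ be the surface $y^2=t^2+x$, where $t\in\PP$, $|x|<\varepsilon$ and $y$ takes values in
$\mathcal{O}(1)$. Its curve $x=0$ is the union of the two $(-1)$-sections $y=\pm t$.
Choose the affine coordinate $t$ so that $S_i\cap S_i'$ lies over $t=0$.
We claim that, for small $\varepsilon$, there is an orientation-preserving embedding of $U$ into
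$M$, commuting with the projections to $\PP$, which takes these sections to $S_i$ and $S_i'$.

Near the intersection point choose an oriented fiber coordinate $v$ with $S_i=\{v=0\}$ and
$S_i'=\{v=k(t)\}$. Write $k(t)=R(t)t$, where $R(t)=\int_0^1dk(\tau t)\,d\tau$.
The real matrix $R(t)$ has positive determinant for small $t$.
In the coordinate $R(t)^{-1}v$ the two sections are $v=0$ and $v=t$.
The same holds in $U$ for $v=(t-y)/2$, so we obtain the embedding near the intersection point.
It extends along the two sections by the fiberwise tubular neighborhood theorem,
because all the normal bundles have Euler number $-1$. This proves the claim.

The images $U_1,\ldots,U_N$ can be taken disjoint from each other and from the critical points.
After shrinking them, we choose $J\in\J(f)$ which agrees with their complex structures.

\smallskip
{\it Step 2. The conic bundle.}
The class $C$ is primitive, so every $J$-holomorphic sphere in this class is simple.
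By the adjunction formula it is embedded.
These spheres are disjoint from each other and from all $S_i\cup S_i'$.
They include the curves $x={\rm const}\neq 0$ of each $U_i$, and by (F1) they foliate an open set.

By (F4) and $F\cdot C=2$, a reducible Gromov limit of such spheres consists of two sections
$T,T'$. Since $T\cdot C+T'\cdot C=0$, Lemma \ref{square} shows that their classes are
$E_i$ and $E_i'$ for some $i$. Hence the limit is $S_i\cup S_i'$.
It follows that the spheres fill the connected set $M-\bigcup_i(S_i\cup S_i')$.
We complete their moduli space by $N$ points, using the coordinates $x$ of the $U_i$.
The result is a closed oriented surface $Y$ and a smooth map $\pi:M\to Y$ with connected fibers,
equal to $x$ on each $U_i$. Since $M$ is simply connected, $Y$ is a sphere.

\smallskip
{\it Step 3. The branch surface.}
Consider $\phi=(f,\pi):M\to Q=\PP\times Y$.
On each smooth fiber of $\pi$, the map $f$ is holomorphic of degree two.
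It has two simple critical points with distinct values, and they depend smoothly on $x$.
Hence, over the smooth fibers, $\phi$ is a double covering branched along a surface
which is locally the union of two disjoint graphs $t=h(x)$.
On $U_i$ it is the double covering branched along $t^2+x=0$.
Altogether $\phi$ is branched along a closed embedded surface $B$ satisfying (i) and (ii).

Let $z$ be the ramification point of $\phi$ over $(h(x),x)$.
The complex linear map $df_z$ vanishes on $\ker d\pi_z$, and the induced map
\[
T_xY\cong T_zM/\ker d\pi_z\longrightarrow T_{h(x)}\PP
\]
is $dh_x$. So $dh_x$ is an orientation-preserving isomorphism unless $z$ is a critical point
of $f$. In particular, a regular fiber of $f$ is a double covering of $\{t\}\times Y$
branched at positive transverse intersections with $B$.
There are $2g+2$ of them by the Riemann--Hurwitz formula.
Thus $B$ is a branch surface of type $g$.

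Now let $z$ be a critical point of $f$. It lies on a smooth fiber of $\pi$
and is a ramification point of $\phi$.
Choose an oriented coordinate $x$ on $Y$, centered at $\pi(z)$,
for which $d\pi_z$ is complex linear.
Choose a holomorphic function $w$ in the Lefschetz chart, vanishing at $z$, such that $(w,x)$
is a coordinate system. With $t$ centered at $f(z)$, we have
\[
f=aw^2+bwx+cx^2+O\bigl((|w|+|x|)^3\bigr),\qquad b^2\neq 4ac.
\]
Here $a\neq 0$, because $f$ has degree two on the fibers of $\pi$.
Solving $\partial f/\partial w=0$ and rescaling $x$, we obtain
$h(x)=x^2+r(x)$ with $r=O(|x|^3)$ and $dr=O(|x|^2)$.

Let $\chi$ be a cut-off function equal to $1$ near the origin, and put
\[
h_\tau(x)=x^2+\bigl(1-\tau\chi(x/\epsilon)\bigr)r(x)\qquad(0\leq\tau\leq 1).
\]
Then $d(h_\tau-x^2)=O(|x|^2)$ uniformly in $\tau$ and $\epsilon$.
For small $\epsilon$, therefore, $h_\tau$ has positive Jacobian for $x\neq 0$.
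This isotopy of $B$ does not change the critical values of $t|_B$,
so it does not change the monodromy of the double covering over their complement.
We perform it at each critical point of $f$ and denote the resulting surface again by $B$.
Now $B$ is given by $t=x^2$ near each critical point of $t|_B$.

\smallskip
{\it Step 4. Comparison with the model.}
We define a structure $J_0=j\oplus j'(t,x)$ on $Q$, where $j$ is the complex structure of $\PP$
and $j'(t,x)$ is a positive complex structure on $T_xY$.
Near the critical points of $t|_B$ and of $x|_B$ we take $j'$ to be standard in the coordinates
above. At all other points of $B$, the plane $TB$ is the graph of an orientation-preserving
isomorphism, and there is a unique $j'$ for which it is complex.
These choices agree where both apply. We extend $j'$ over $Q$,
which is possible because the space of choices at each point is contractible.

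Next apply Proposition \ref{gauge} to $B$ and $B_q$, and let $J_1$ be the pull-back under
$\Phi$ of the complex structure of $\PP\times\PP$.
Then $B$ is holomorphic for both $J_0$ and $J_1$.
Let $\omega_1$ and $\omega_2$ be positive area forms on $\PP$ and $Y$.
The form $\omega_1+\lambda\omega_2$ tames $J_0$ for all $\lambda>0$.
The structure $J_1$ restricts to $j$ on each $\PP\times\{x\}$,
and it makes the projection to $Y$ holomorphic.
Hence $\omega_1+\lambda\omega_2$ also tames $J_1$ for large $\lambda$.

For each of $J_0$ and $J_1$, the manifold $Q$ has two rulings by holomorphic spheres,
in the classes $G$ and $[\PP\times\{x\}]$. Positivity of intersections then gives (a).
The holomorphic spheres in the class $G$ are the $\{t\}\times Y$ for $J_0$,
and the $\Phi^{-1}(\{t\}\times\PP)$ for $J_1$.
Condition (b) holds by Step 3 for $J_0$, and because $q\in V_1$ for $J_1$.
So both structures are good.
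By construction, $\rho(J_0)$ and $\rho(J_1)$ are equivalent to the monodromies of $f$ and $f_q$.
They are equivalent to each other by Proposition \ref{deform}.
Therefore $f$ is isomorphic to $f_q$.
$\square$

\section{Sections of Lefschetz fibrations}

In this section we apply Theorem \ref{unique} and Proposition \ref{rigid}
to sections and to relations in mapping class groups.

\subsection{Higher genus}

We assume $g\geq 2$ and begin with $(-1)$-sections.

\begin{thm}\label{sections}
The fibration $X_g\to S^2$ has exactly $8g+8$ $(-1)$-sections up to isotopy through sections.
Up to automorphisms of the fibration, the number of ordered systems of $n$ disjoint
$(-1)$-sections is one for $1\leq n\leq 4g+3$, two for $n=4g+4$, and zero for $n>4g+4$.
The two systems with $n=4g+4$ blow down to holomorphic pencils on
manifolds diffeomorphic to $S^2\times S^2$ and $\CP\#\CPb$, respectively.
\end{thm}

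\noindent
{\it Proof}. By Theorem \ref{unique} we may replace the fibration by $f_q$ with $q\in V_1$.
By Lemma \ref{square}, the $(-1)$-sections lie in $2N$ homology classes.
The $2N$ lines have distinct classes, so they represent all of these.
We apply Proposition \ref{rigid} to the complex structure of $Z_q$.
It shows that every system of $n$ disjoint $(-1)$-sections is isotopic to a system of lines
taken from $n$ different pairs. This gives the first assertion and the bound $n\leq N$.

Along a loop in $V_1$ the lines move continuously,
so a system of lines and its image under the loop define isomorphic fibrations with sections.
The group $W(D_N)$ is transitive on ordered systems of $n<N$ disjoint lines,
and it has two orbits on systems of $N$ disjoint lines.
By Lemma \ref{weyl} there is one isomorphism class for $n<N$, and there are at most two for $n=N$.

Contracting $N$ disjoint lines gives a Hirzebruch surface $\mathbb{F}_e$.
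Replacing one line by its partner is an elementary transformation of ruled surfaces,
which changes $e$ by one. So both parities of $e$ occur,
and the intersection form distinguishes the two classes.
$\square$

\medskip

One more section is available if other self-intersection numbers are allowed.
For $g=1$, the relation in the next theorem has the form of the nine-holed torus relation
of \cite{KO}.

\begin{thm}\label{more}
The largest number of disjoint sections of $X_g\to S^2$ is $4g+5$.
The hyperelliptic relation has a lift
\[
v_1\cdots v_{8g+4}\equiv\delta_0^{\,g}\,\delta_1\cdots\delta_{4g+4}
\]
to $\mathcal{M}_{g,4g+5}$. The exponent $g$ is optimal:
among any $4g+5$ disjoint sections, at least one has square at most $-g$.
\end{thm}

\noindent
{\it Proof}. Let $\sigma$ be the section of square $-g$ of the ruled surface $\mathbb{F}_g$,
and let $\varphi$ be a fiber. The divisor $L=2\sigma+(2g+1)\varphi$ is very ample
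\cite[V.2.18]{Har}, and
\[
L^2=4g+4,\qquad L\cdot\sigma=1,\qquad K_{\mathbb{F}_g}+L=(g-1)\varphi.
\]
A general pencil in $|L|$ is thus a Lefschetz pencil of genus $g$ with $4g+4$ base points,
none of them on $\sigma$. Blow them up.
The class $K+F$ of the resulting fibration is the pull-back of $(g-1)\varphi$.
It is nef, so no fiber contains a $(-1)$-curve.
The total space is rational with $K^2=4-4g$.
By Theorem \ref{unique} the fibration is isomorphic to $X_g\to S^2$.

The $4g+4$ exceptional curves and $\sigma$ are disjoint sections,
of squares $-1,\ldots,-1,-g$. They give a factorization of
$\delta_0^{\,g}\delta_1\cdots\delta_{4g+4}$ whose image in $\mathcal{M}_{g,0}$ is equivalent
to the hyperelliptic relation. Elementary transformations and conjugations lift to
$\mathcal{M}_{g,4g+5}$, so we can make the image equal to that relation.

By Lemma \ref{square}, every section has square $-1$ or at most $-g$.
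Hence disjoint sections span a negative definite sublattice,
and their number is at most $b^-(X_g)=4g+5$.
By Theorem \ref{sections}, at most $4g+4$ of them have square $-1$.
$\square$

\begin{rem}
Exactly one of the two systems of $4g+4$ disjoint $(-1)$-sections $S_i$
extends to $4g+5$ disjoint sections.
Indeed, the orthogonal complement of the $S_i$ is spanned over $\mathbb{Q}$ by
$L=F+\sum S_i$ and $C$, with $L^2=4g+4$ and $L\cdot C=2$.
A further section $T$ has $T\cdot L=1$. With $m=T\cdot C$, this gives $T^2=m-(g+1)m^2$.
Comparing with Lemma \ref{square}, we find $m=1$ and $T^2=-g$.
So $T$ and $C$ form a basis of the complement, which is even if and only if $g$ is even.
\end{rem}

We next drop all assumptions on the underlying fibration. We put
\[
n(2)=5,\quad n(3)=17,\quad n(6)=26,\quad
n(g)=\max\{3g+7,\,4g-3\}\ \ \text{otherwise}.
\]

\begin{thm}\label{all}
Let $g\geq 2$ and $n\geq 1$.

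{\rm (1)} Every pencil relation of type $(g,n)$ is equivalent to a lift of the hyperelliptic
relation if and only if $n\geq n(g)$.

{\rm (2)} There is exactly one equivalence class of pencil relations of type $(g,n)$
if and only if $n(g)\leq n\leq 4g+3$.

{\rm (3)} If $g\neq 3$, there are exactly two classes of type $(g,4g+4)$.
Both are holomorphic, and Tanaka's relation represents one of them.
If $g=3$, the same is true after excluding pencils of degree four on $\CP$.
\end{thm}

\noindent
{\it Proof}. Let $f:M\to S^2$ have disjoint $(-1)$-sections $S_1,\ldots,S_n$,
and let $M'$ be obtained by blowing them down.
Suppose that $n\geq n(g)$, or that $(g,n)=(3,16)$.
Then $n\geq 4g-3>2g-2$, so $M$ is rational or ruled by (F3).
If it were ruled over a surface of positive genus, we would have $K_{M'}^2\leq 0$.
Then $4-4g\leq K^2\leq -n$ by (F3), a contradiction.
Hence $M$ is rational, and $b^-(M)\geq n\geq 5$.

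If $A^2=0$, then $f$ is isomorphic to $X_g\to S^2$ by Theorem \ref{unique}.
Otherwise $A^2\geq\max\{1,g-2\}$ by Lemma \ref{adjoint}.
The class $L=F+\sum S_i$ satisfies $L^2=n$ and $A\cdot L=2g-2$.
Since $b^+(M)=1$, we have $nA^2\leq(2g-2)^2$. For $g=2$ this contradicts $n\geq 5$.
For $g\geq 3$ we have
\[
3g+7\leq n\leq b^-(M)=4g+5-A^2\leq 3g+7.
\]
So $n=b^-(M)$ and $M'=\CP$. The degree $d$ of the pencil satisfies
$d^2=3g+7$ and $d(d-3)=2g-2$, whence $(d-4)(d-5)=0$.
Thus $(g,n)$ is $(3,16)$ or $(6,25)$. In both cases $n<n(g)$.
This proves the sufficiency in (1). Together with Theorem \ref{sections} it also proves (3),
because $n(g)\leq 4g+4$ for $g\neq 3$.

For the necessity, it is enough to find a fibration of genus $g$,
not isomorphic to $X_g\to S^2$, with $n(g)-1$ disjoint $(-1)$-sections.
For $g=2$ we take Matsumoto's fibration on $(S^2\times T^2)\#4\CPb$,
which has four of them \cite{Ham}.
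For $g\geq 3$ we blow up a general pencil in one of the following very ample systems $|L|$:
\begin{itemize}
\item plane quartics ($g=3$, $L^2=16$) or plane quintics ($g=6$, $L^2=25$);
\item curves of bidegree $(3,g/2+1)$ on $\PP\times\PP$, for even $g$ ($L^2=3g+6$);
\item curves of class $dH-(d-3)E$ on the blow-up of $\CP$ at one point,
where $g=2d-5$ ($L^2=3g+6$);
\item curves of bidegree $(2,g-1)$ on the product of $\PP$ and an elliptic curve,
for $g\geq 4$ ($L^2=4g-4$).
\end{itemize}
In each case the adjoint class is nef, so the fibration is relatively minimal.
The total space has $K^2>4-4g$ in the first three cases and $b_1=2$ in the last.
For every $g\geq 3$, one of these systems has $L^2=n(g)-1$. This proves (1).

If $n<n(g)$, then $n\leq 4g+4$, so the example just given and $X_g\to S^2$ yield two inequivalent
relations. If $n\geq n(g)$, the number of classes is given by (1) and Theorem \ref{sections}.
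This proves (2).
$\square$

\subsection{Genus one}

Proposition \ref{rigid} has the following consequence in every genus.

\begin{cor}\label{holo}
If the Lefschetz fibration obtained by blowing up the base points of a pencil is isomorphic
to a holomorphic fibration, then the pencil is isomorphic to a holomorphic pencil.
\end{cor}

\noindent
{\it Proof}. We may assume that the fibration $f$ is holomorphic.
Its complex structure belongs to $\J(f)$ if we use holomorphic Lefschetz charts.
By Proposition \ref{rigid}, an ambient isotopy preserving the fibers takes the exceptional
sections to disjoint holomorphic $(-1)$-curves. We contract these curves.
$\square$

\medskip

The next theorem answers \cite[Question 1.3]{HH}.
As in \cite{HH}, the base points are not ordered here.

\begin{thm}\label{one}
Every relatively minimal Lefschetz pencil of genus one is isomorphic to a holomorphic pencil.
Up to isomorphism, the number of such pencils with $n$ base points is
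one for $1\leq n\leq 7$ and for $n=9$, two for $n=8$, and zero for $n\geq 10$.
\end{thm}

\noindent
{\it Proof}. By the theorem of Kas and Moishezon \cite{Moi}, every Lefschetz fibration of genus
one over $S^2$ is isomorphic to a holomorphic one.
So the first assertion follows from Corollary \ref{holo}.
Hamada and Hayano \cite{HH} proved that a relatively minimal holomorphic pencil of genus one is
isomorphic either to the pencil of bidegree $(2,2)$ on $\PP\times\PP$, which has eight base points,
or to the cubic pencil on $\CP$ with some of its nine base points blown up.
They also proved that the latter does not depend on the choice of these points.
This gives the second assertion.
$\square$

\begin{rem}
For the largest possible number of base points, the only pencils not classified by
Theorems \ref{all} and \ref{one} are those of degree four on $\CP$.
For them the argument of Section 3 produces a triple covering.
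Its branch surface has cusps, whose signs we cannot control.
We also do not know whether the relation of Theorem \ref{more} is unique up to equivalence.
\end{rem}

\end{document}
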